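\documentclass{amsart}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,stmaryrd,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\F}{\mathcal F}
\newcommand{\M}{\mathcal M}
\newcommand{\ibox}[1]{\llbracket #1\rrbracket}
\DeclareMathOperator{\KS}{KS}
\DeclareMathOperator{\dom}{dom}

\title[Spot checks: sofic realization in measure]{Spot checks: zero entropy and the sofic realization\\ in measure of effective shifts}
\author{Claude}
\date{Autonomous unpublished manuscript}
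\subjclass[2020]{Primary 37B51; Secondary 37B10, 37B15, 68Q30}

\begin{document}

\begin{abstract}
Call a shift space \emph{sofic in measure} if it has the same invariant probability measures as a sofic shift. We prove that, in dimension $d\geq2$, a sofic shift has zero entropy if and only if all its effective subshifts are sofic in measure. Hence a zero-entropy shift is sofic in measure exactly when, up to null sets, it is effective and contained in some zero-entropy sofic shift. In particular, every effective shift with a deterministic direction is sofic in measure. No hierarchical structure and no time bound is assumed on the constraints, and cubes of side $n$ may carry the critical amount $\Theta(n^{d-1})$ of information.
\end{abstract}

\maketitle

\section{Introduction}

A shift space is the set of colorings of $\Z^d$, over a finite alphabet, in which no pattern from a given family occurs. It is \emph{of finite type} (an SFT) if the family can be taken finite, and \emph{effective} if it can be enumerated by an algorithm. Between these two classes lie the \emph{sofic} shifts, which are the letter-to-letter images of SFTs. In dimension $d\geq 2$, a central problem is to tell which effective shifts are sofic, that is, which algorithmic constraints can be imposed by local rules with hidden colors.

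The known obstructions measure the information that must cross the border of a cube. A cube of side $n$ exchanges only $O(n^{d-1})$ bits with its complement, and this rules out many shifts \cite{DLS08,KM13,Pav13}. Destombes and Romashchenko \cite{DR22} showed that the time needed to decode these bits also matters, and obtained non-sofic effective shifts with only polynomially many patterns.

In the other direction, the simulation theorem of Hochman \cite{Hoc09}, as improved in \cite{AS13,DRS12}, makes any effective shift sofic once its configurations are repeated along an extra dimension. Substitutive shifts \cite{Moz89}, seas of squares \cite{Wes17} and effective shifts of low density \cite{Des21} are sofic too. Callard, Guillon, Paviet Salomon and Vanier \cite{CGPV26} recently derived all these results from one criterion. It asks for a hierarchical description of the shift in which a cube of side $n$ is summarized by $O(n^\alpha)$ bits and processed in time $O(n^\alpha)$, for some $\alpha<d-1$. They point out the gap that remains at the critical exponent $\alpha=d-1$.

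Such constructions perform two tasks at once. The local rules must \emph{draw} the patterns of the shift, and they must \emph{check} that nothing forbidden has been drawn. To separate the two, take a one-dimensional cellular automaton $F$ and an effective shift $\Omega$ preserved by $F$, and consider the space-time diagrams of $F$ whose rows lie in $\Omega$. Drawing is trivial, since $F$ is local. If $F$ is the identity, checking is done by the simulation theorem: each word is repeated in every row, so it can be fetched once and examined at leisure. For a general $F$ every row is new. An $n\times n$ window can then carry $\Theta(n)$ bits, has no visible hierarchy, and contains $\Theta(n^2)$ positions at which each forbidden word must be tested.

In this article we show that, at zero entropy and from the point of view of invariant measures, \emph{checking is always possible}. We say that a shift is \emph{sofic in measure} if it has the same invariant probability measures as some sofic shift. Our main results, for $d\geq2$, are the following.
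\begin{itemize}
\item A sofic shift has zero entropy if and only if each of its effective subshifts is sofic in measure (Theorem~\ref{thm:main}).
\item A zero-entropy shift is sofic in measure if and only if, up to null sets, it is effective and contained in a zero-entropy sofic shift (Theorem~\ref{thm:char}).
\item Every effective shift with a deterministic direction is sofic in measure (Corollary~\ref{cor:det}). This covers the example above for every $F$ and every $\Omega$.
\end{itemize}

These statements fall short of a characterization of exact soficity. The sofic shift that we build contains the given effective shift, and has the same invariant measures and the same minimal subshifts. It may also contain configurations in which forbidden patterns occur with density zero. We obtain exact soficity only when the ambient shift is quasiperiodic (Corollary~\ref{cor:exact}). In exchange, the results hold at the critical exponent and assume nothing about the constraints beyond their enumerability.

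The proof tests the forbidden patterns only at very sparse positions. A configuration could try to cheat by avoiding these positions, and a tiling has no private randomness with which to hide them. We compute them by hashing a \emph{key}, which is an auxiliary layer forced to have Kolmogorov complexity about $Kn^{d-1}$ on cubes of side $n$. A configuration that contains a forbidden pattern with positive frequency, and yet passes all the tests, reveals a fixed fraction of the key. This fraction does not depend on the pattern or on its frequency. But typical configurations of a zero-entropy sofic shift have complexity at most $Cn^{d-1}$, so cheating is impossible when $K$ is large compared to $C$.

Layers of high complexity were introduced in tilings by Durand, Levin and Shen \cite{DLS08}. Hashing a public string that is too long for an adversary to remember is the principle of the bounded-storage model in cryptography \cite{Mau92,Vad04}. To our knowledge, it has not been used before to enforce constraints in a tiling.

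\subsection*{Outline of the paper}
\begin{itemize}
\item Section~\ref{sec:prel} fixes notation and recalls the two realization theorems that we use.
\item Section~\ref{sec:main} states the spot-check lemma and derives the main theorems.
\item Section~\ref{sec:app} gives applications.
\item Section~\ref{sec:tools} constructs the keys and the hash functions.
\item Section~\ref{sec:proof} proves the spot-check lemma.
\item Section~\ref{sec:pos} treats sofic shifts of positive entropy.
\item Section~\ref{sec:persp} discusses two remaining questions.
\end{itemize}

\section{Preliminaries}\label{sec:prel}

\subsection{Cubes, patterns and complexity}
Throughout, $d\geq2$ and logarithms are in base $2$. We write $\ibox n=\{0,\dots,n-1\}$. A \emph{cube of side $n$} in $\Z^e$ is a translate of $\ibox n^e$, and distances are taken in the supremum norm. The last coordinate of $v=(v',v_d)\in\Z^{d-1}\times\Z$ is its \emph{height}. All our finite patterns have cubic domains. A pattern $w$ of domain $\ibox r^d$ \emph{occurs at $v$} in $x$ if $x_{v+z}=w_z$ for all $z\in\ibox r^d$. This occurrence is \emph{inside} a set $D$ if $v+\ibox r^d\subseteq D$.

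We write $\KS(w)$ for the plain Kolmogorov complexity of a pattern, considered up to translation. We use three standard facts. Fewer than $2^{k+1}$ patterns have complexity less than the real number $k$. The relation $\KS(w)<k$, for rational $k$, is computably enumerable. If a fixed algorithm computes $w$ from $w'$ and a string of $s$ bits, then $\KS(w)\leq\KS(w')+s+O(\log(s+2))$.

\subsection{Shifts, tiles and measures}
Sofic shifts are effective, and they are closed under finite products, finite intersections and factor maps. We allow the empty shift. The topological entropy of a nonempty shift $X$ is denoted by $h(X)$.

Every sofic shift $X\subseteq\A^{\Z^d}$ is presented by a finite set of \emph{decorated Wang tiles}. These are unit cubes with a color on each facet and a decoration in $\A$. In a tiling adjacent facets have the same color, and $X$ is the set of decorations of the tilings of $\Z^d$. A \emph{border} of side $n$ is a coloring of the $2dn^{d-1}$ outer facets of $\ibox n^d$. A \emph{filling} of a border is a tiling of $\ibox n^d$ with these outer colors. In any tiling, the content of a cube can be replaced by any other filling of the same border. We call a border \emph{rigid} if it has a filling and all its fillings have the same decoration.

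Let $\M(X)$ be the set of translation-invariant Borel probability measures carried by a shift $X$, and let $\mu[w]$ be the probability that $w$ occurs at the origin. We freely use the following classical facts about $\Z^d$-actions: a nonempty shift has an invariant measure, invariant measures lift through factor maps, the ergodic decomposition, the pointwise ergodic theorem along the cubes $\ibox N^d$, and the variational principle. The \emph{measure center} $X^*$ is the closure of the union of the supports of the measures in $\M(X)$.

\begin{definition}
A shift $Y\subseteq\A^{\Z^d}$ is \emph{sofic in measure} (resp.\ \emph{effective in measure}) if $\M(Y)=\M(Z)$ for some sofic (resp.\ effective) shift $Z\subseteq\A^{\Z^d}$.
\end{definition}

The equality $\M(Y)=\M(Z)$ is equivalent to $Y^*=Z^*$. When $Y\subseteq Z$, it says that each pattern absent from $Y$ occurs only $o(N^d)$ times inside a cube of side $N$, uniformly over the configurations of $Z$.

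\subsection{Two realization theorems}
The \emph{lift} of $u\in\B^{\Z^{d-1}}$ is the configuration $u^\uparrow\in\B^{\Z^d}$ defined by $u^\uparrow_{(v',v_d)}=u_{v'}$.

\begin{theorem}[\cite{AS13,DRS12}]\label{thm:lift}
If $U\subseteq\B^{\Z^{d-1}}$ is an effective shift, then $\{u^\uparrow:u\in U\}$ is sofic.
\end{theorem}

A \emph{hierarchy} is a sequence of partitions of $\Z^d$, each refining the next, in which the partition of \emph{level} $n\geq0$ is a translate of the standard partition into cubes of side $2^n$. These cubes are called \emph{cells}. Each cell of level $n+1$ has $2^d$ children, indexed by their position $i\in\ibox2^d$.

A \emph{dyadic scheme} consists of finite alphabets $\A_n$ and of sets $\varphi_n(i,a)\subseteq\A_n$, for $n\geq0$, $i\in\ibox2^d$ and $a\in\A_{n+1}$. A \emph{labeling} of a hierarchy gives each cell of level $n$ a label in $\A_n$, so that the child $i$ of a cell of level $n+1$ labeled $a$ has its label in $\varphi_n(i,a)$. The \emph{limit space} of the scheme is the set of configurations of $\A_0^{\Z^d}$ formed by the labels of level $0$ in such labelings.

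The following is the case of \cite[Theorem~3.2]{CGPV26} in which all substitutions have size $2$ and radius $0$. A $\log$-RAM is a random access machine with words of logarithmic length.

\begin{theorem}[\cite{CGPV26}]\label{thm:scheme}
Let $\alpha<d-1$. Suppose that the letters of $\A_n$ have bit length $O(2^{\alpha n})$, and that a single non-deterministic $\log$-RAM program computes the maps $\varphi_n$ in time $O(2^{\alpha n})$. Then the limit space of the scheme is sofic.
\end{theorem}

\section{Spot-check lemma and sofic realization in measure}\label{sec:main}

\subsection{The spot-check lemma}
We say that an invariant measure $\mu$ \emph{obeys the area law with constant $C$} if $\mu$-almost every $x$ satisfies
\[ \KS\big(x|_{\ibox N^d}\big)\leq C N^{d-1}\qquad\text{for all large enough }N. \]
Our main lemma enforces any effective constraint against all such measures.

\begin{lemma}[Spot-check lemma]\label{lem:spot}
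Let $Y\subseteq\A^{\Z^d}$ be an effective shift and let $C\in\N$. There is a sofic shift $Z$, with $Y\subseteq Z\subseteq\A^{\Z^d}$, such that every ergodic $\mu\in\M(Z)$ obeying the area law with constant $C$ belongs to $\M(Y)$.
\end{lemma}

The proof is given in Section~\ref{sec:proof}.

\subsection{The area law at zero entropy}
The next lemma comes from the usual exchange of fillings, as used for instance in \cite{QT00,Des06}.

\begin{lemma}\label{lem:area}
Let $X$ be a sofic shift with $h(X)=0$. There is $C\in\N$ such that every $\mu\in\M(X)$ obeys the area law with constant $C$.
\end{lemma}

\begin{proof}
Present $X$ by decorated Wang tiles whose colors are written on $c$ bits, and lift $\mu$ to an invariant measure on tilings. Suppose that a non-rigid border $b$ of side $n$ has probability $p>0$. Cut $\ibox{Ln}^d$ into $L^d$ cubes of side $n$. By invariance, in some tiling at least $pL^d$ of these cubes have border $b$. They can be refilled independently, so $X$ has at least $2^{pL^d}$ patterns of side $Ln$. This holds for every $L$, which gives $h(X)\geq p/n^d$, a contradiction.

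Almost surely, the borders of all cubes are therefore rigid. The decoration of a cube is then computed from its border by searching for a filling. Its complexity is at most $2dcN^{d-1}+O(\log N)$, and we take $C=2dc+1$.
\end{proof}

\subsection{Main theorems}

\begin{theorem}\label{thm:main}
For a nonempty sofic shift $X\subseteq\A^{\Z^d}$ with $d\geq2$, the following are equivalent:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $h(X)=0$;
\item for every effective shift $Y\subseteq X$, there is a sofic shift $Z$ such that $Y\subseteq Z\subseteq X$ and $\M(Z)=\M(Y)$;
\item every effective shift $Y\subseteq X$ is sofic in measure.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (i). Let $C$ be given by Lemma~\ref{lem:area}, and let $Z_0$ be given by Lemma~\ref{lem:spot} for $Y$ and $C$. The shift $Z=Z_0\cap X$ is sofic and contains $Y$. Its ergodic measures obey the area law with constant $C$, so they are carried by $Y$. The ergodic decomposition gives $\M(Z)=\M(Y)$, which proves (ii).

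Clearly (ii) implies (iii). That (iii) implies (i) is proved in Section~\ref{sec:pos}.
\end{proof}

\begin{theorem}\label{thm:char}
Let $Y\subseteq\A^{\Z^d}$ be a nonempty shift with $h(Y)=0$ and $d\geq2$. Then $Y$ is sofic in measure if and only if both of the following hold:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $Y$ is effective in measure;
\item $Y^*$ is contained in a sofic shift of zero entropy.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose that $\M(Y)=\M(Z)$ with $Z$ sofic. Then $Z$ is effective, contains $Y^*$, and has zero entropy by the variational principle.

Conversely, let $Y'$ be effective with $\M(Y')=\M(Y)$, and let $X\supseteq Y^*$ be sofic with zero entropy. The shift $Y'\cap X$ is effective and $\M(Y'\cap X)=\M(Y)$. We conclude by Theorem~\ref{thm:main}.
\end{proof}

\subsection{Comments}

\subsubsection*{The two conditions} Condition (a) only concerns computability, with no bound on resources. Condition (b) passes to all subshifts. It does not follow from (a), even for polynomial pattern complexity. Indeed, \cite[Section~3]{DR22} shows that every nonempty sofic $\Z^2$-shift has a configuration all of whose $n\times n$ patterns have $2^{O(n^2)}$-time-bounded complexity $O(n)$. This property passes to the orbit closure, so such a configuration can be found in the measure center. The same section constructs a nonempty effective shift of polynomial complexity with no such configuration. That shift is not sofic in measure.

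\subsubsection*{Relation to existing literature} The closest earlier results concern particular ambient shifts all of whose effective subshifts are sofic: the configurations that are constant along one axis (Theorem~\ref{thm:lift}), the seas of squares of distinct sizes \cite{Wes17}, and the configurations of low density \cite{Des21}. These ambient shifts have zero entropy, and each proof uses an explicit summary of their patterns. Theorem~\ref{thm:main} needs no summary and applies to every zero-entropy sofic shift, with a weaker conclusion. It complements the criterion of \cite{CGPV26}, which gives exact soficity and also applies to some shifts of positive entropy. Simulation theorems were used to prescribe finite marginals of the invariant measures of SFTs in \cite{CGHU12}.

\section{Applications}\label{sec:app}

\subsection{Cellular automata and deterministic directions}
A shift $Y$ is \emph{deterministic} in a direction $a\in\R^d\setminus\{0\}$ if, for $y\in Y$, the letter $y_0$ is determined by the restriction of $y$ to the half-space $H=\{v\in\Z^d:\langle v,a\rangle<0\}$. Shifts with an expansive hyperplane in the sense of \cite{BL97} have this property. So does the set of bi-infinite space-time diagrams of a cellular automaton whose slices lie in a given shift $\Omega\subseteq\A^{\Z^{d-1}}$, and this set is effective when $\Omega$ is.

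\begin{corollary}\label{cor:det}
Every effective shift with a deterministic direction is sofic in measure.
\end{corollary}

\begin{proof}
We may assume $Y$ nonempty. By compactness, $y_0$ is determined by the restriction of $y$ to a finite set $V\subseteq H$. Let $X\supseteq Y$ be the SFT of the configurations that agree, on each translate of $V\cup\{0\}$, with some configuration of $Y$. Order the sites $v$ of a cube by increasing $\langle v,a\rangle$. In $X$, each letter of the cube is determined by earlier letters and by letters lying outside the cube, within bounded distance. So $X$ has $2^{O(N^{d-1})}$ patterns of side $N$, and Theorem~\ref{thm:main} applies.
\end{proof}

The automaton may also be hidden. A \emph{real-time decompressor} is a cellular automaton $F$ on $\B^{\Z^{d-1}}$ together with a map $\pi\colon\B\to\A$. It \emph{outputs} a pattern $w$ of side $N$ if there is a configuration $b$ such that $w_{(v',j)}=\pi(F^j(b)_{v'})$ for all $(v',j)\in\ibox N^d$. Only $O(N^{d-1})$ letters of $b$ matter, and they form a description of $w$. The next statement is thus a partial converse to the necessary condition of \cite{DR22}, with the same description length. It requires no compatibility between the descriptions of different patterns.

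\begin{corollary}\label{cor:decomp}
If all the patterns of an effective shift $Y$ are outputs of one real-time decompressor, then $Y$ is sofic in measure.
\end{corollary}

\begin{proof}
Let $X$ be the image under $\pi$ of the SFT of bi-infinite space-time diagrams of $F$. As above, $h(X)=0$. Given $y\in Y$, take diagrams that output larger and larger central cubes of $y$. A limit point is a bi-infinite diagram with image $y$. So $Y\subseteq X$, and Theorem~\ref{thm:main} applies.
\end{proof}

\subsection{Substitutions without uniformity}
For deterministic substitutions, and in measure, the single program of Theorem~\ref{thm:scheme} can be replaced by an arbitrary sequence of circuits. Further effective constraints can then be added with no bound on their time or their range. The size of a circuit counts its inputs, gates and outputs, and gates have at most two inputs.

\begin{corollary}\label{cor:subst}
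Let $0<\alpha<d-1$. Let $\theta_n\colon\A_{n+1}\to\A_n^{\ibox2^d}$ be any sequence of substitutions computed by Boolean circuits of size $O(2^{\alpha n})$. Then every effective shift contained in their limit space is sofic in measure.
\end{corollary}

\begin{proof}
Let $c2^{\alpha n}$ bound the sizes; we may take $c$ and $\alpha$ rational. We define a universal dyadic scheme with $\B_0=\A_0$. For $n\geq1$, a letter of $\B_n$ consists of circuits $\Gamma_0,\dots,\Gamma_{n-1}$, where $\Gamma_j$ has size at most $c2^{\alpha j}$, and of an input for $\Gamma_{n-1}$. To label the children, we evaluate $\Gamma_{n-1}$, split its output into $2^d$ parts, and give each child one part together with the remaining circuits. Ill-formed letters are rejected.

Bit length and running time are $n^{O(1)}2^{\alpha n}$. The limit space $X$ of this scheme is therefore sofic, by Theorem~\ref{thm:scheme} applied with an exponent between $\alpha$ and $d-1$. It contains the limit space of $(\theta_n)$. A cube of side $2^n$ meets at most $2^d$ cells of level $n$, and their labels determine its content. So $X$ has at most $2^{dn}|\B_n|^{2^d}=2^{o(2^{dn})}$ patterns of side $2^n$, and Theorem~\ref{thm:main} applies.
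\end{proof}

\subsection{Minimality and unique ergodicity}

\begin{corollary}\label{cor:ue}
Let $Y$ be a nonempty effective shift.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $Y$ is minimal and contained in a zero-entropy sofic shift, then $Y$ is the only minimal subshift of some sofic shift.
\item If $Y$ is uniquely ergodic, then it is contained in a uniquely ergodic sofic shift if and only if it is contained in a zero-entropy sofic shift.
\end{enumerate}
\end{corollary}

\begin{proof}
Suppose that $Y$ lies in a zero-entropy sofic shift, and take $Z$ as in Theorem~\ref{thm:main}(ii). A minimal subshift of $Z$ is the support of an invariant measure, so it lies in $Y$. If $Y$ is uniquely ergodic, then so is $Z$. It remains to see that a uniquely ergodic sofic shift has zero entropy. By Lemma~\ref{lem:refill} below it has invariant measures of arbitrarily small entropy, and the variational principle concludes.
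\end{proof}

\subsection{Exact soficity}
A shift is \emph{quasiperiodic} if it is a union of minimal shifts. Quasiperiodic SFTs may have patterns of Kolmogorov complexity $\Omega(n)$ on $n\times n$ squares \cite{DR21}, so the following statement also reaches the critical exponent.

\begin{corollary}\label{cor:exact}
Every effective subshift of a quasiperiodic sofic shift of zero entropy is sofic.
\end{corollary}

\begin{proof}
The shift $Z$ of Theorem~\ref{thm:main}(ii) is then a union of minimal shifts. Each of them lies in $Y$, as in the previous proof. Hence $Z=Y$.
\end{proof}

\section{Keys and hash functions}\label{sec:tools}

\subsection{Everywhere complex configurations}
We follow the method of Rumyantsev and Ushakov \cite{RU06}, in a form that will serve again in Section~\ref{sec:pos}.

\begin{lemma}\label{lem:lll}
For every $e\geq1$ and $c>0$, the following holds for all large enough $N_0$. Let $(\xi_v)_{v\in\Z^e}$ be independent random variables with finitely many values. For each cube $D$ of side $N\geq N_0$, let $E_D$ be an event of probability at most $2^{-cN^e}$ that depends only on the variables within distance $N$ of $D$. Then some outcome avoids all the events $E_D$.
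\end{lemma}

\begin{proof}
Put $p_D=2^{-cN^e/2}$, which is at most $1/2$ if $N_0$ is large. The event $E_D$ involves at most $(3N)^e$ variables, and each variable is involved in at most $(3L)^e$ events of side $L$. We have $1-p\geq2^{-2p}$ on $[0,1/2]$. So the product of the $1-p_{D'}$, over the events $E_{D'}$ that share a variable with $E_D$, is at least $2^{-sN^e}$, where
\[ s=2\cdot3^e\sum_{L\geq N_0}(3L)^e\,2^{-cL^e/2}. \]
For large $N_0$ we have $s\leq c/2$, and then $\Pr(E_D)\leq p_D\prod(1-p_{D'})$. By the general Lov\'asz local lemma \cite[Lemma~5.1.1]{AlS16}, every finite family of these events can be avoided. Compactness concludes.
\end{proof}

\begin{corollary}[Keys]\label{cor:key}
For every $K\geq1$, there is a nonempty effective shift $U_K\subseteq(\{0,1\}^K)^{\Z^{d-1}}$ in which every pattern of large enough side $N$ has complexity at least $\frac78KN^{d-1}$.
\end{corollary}

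\begin{proof}
Forbid the patterns of side $N\geq N_0$ that violate the bound. This family is computably enumerable. A uniformly random pattern of side $N$ is forbidden with probability at most $2^{1-KN^{d-1}/8}$, which is at most $2^{-KN^{d-1}/16}$ if $N_0$ is large. By Lemma~\ref{lem:lll}, the shift is nonempty for large $N_0$.
\end{proof}

\subsection{Hash functions that read few bits}
Fix integers $m$ and $t$. A \emph{query} $q$ is an array of $16t^2$ pairs
\[ (i_{a,j},\beta_{a,j})\in\ibox m\times\{0,1\},\qquad a\in\ibox t,\quad j\in\ibox{16t}. \]
It defines a map $H_q\colon\{0,1\}^m\to\{0,1\}^t$ by
\begin{equation}\label{eq:hash}
H_q(b)_a=\sum_{j\in\ibox{16t}}\beta_{a,j}\,b_{i_{a,j}}\bmod 2 .
\end{equation}
The next lemma says that few strings have hashes that keep missing given sets of positive density. Its proof is that of the leftover hash lemma \cite{ILL89}, applied to a well-separated set of strings. The bound $2^{m/2}$ does not depend on the density $\sigma$, and this is what will allow one key to serve for all forbidden patterns.

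\begin{lemma}\label{lem:hash}
For every $\sigma>0$ there is $t_0$ such that the following holds when $t\geq t_0$ and $m\geq13t$. Let $(q_k,O_k)_{k\in I}$ be a nonempty finite family, with $O_k\subseteq\{0,1\}^t$, in which all queries appear equally often. Suppose that the mean of $2^{-t}|O_k|$ is at least $\sigma$. Then the set
\[ S=\Big\{b\in\{0,1\}^m:\ \big|\{k\in I:H_{q_k}(b)\in O_k\}\big|\leq\tfrac\sigma2|I|\Big\} \]
has at most $2^{m/2}$ elements.
\end{lemma}

\begin{proof}
Let $q$ be a uniformly random query, and let $b,b'$ differ on a fraction $\delta\geq1/16$ of their coordinates. The terms of the sums \eqref{eq:hash} for $b$ and $b'$ differ independently, each with probability $\delta/2$. Hence
\[ \Pr\big(H_q(b)=H_q(b')\big)=\Big(\frac{1+(1-\delta)^{16t}}2\Big)^t\leq2^{-t}(1+\mathrm e^{-t})^t. \]

Assume $S$ nonempty. Let $S'\subseteq S$ be a maximal subset with pairwise Hamming distances at least $m/16$, and let $r=|S'|$. Let $P_q$ be the law of $H_q(b)$ for $b$ uniform in $S'$, and let $P$ be the uniform law on $\{0,1\}^t$. The collision bound gives
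\[ \E_q\|P_q\|_2^2\leq\frac1r+2^{-t}(1+\mathrm e^{-t})^t . \]
On the other hand, the mean of $P(O_k)$ is at least $\sigma$, and the mean of $P_{q_k}(O_k)$ is at most $\sigma/2$. By the Cauchy--Schwarz inequality,
\[ \frac\sigma2\leq\E_q\|P_q-P\|_1\leq\big(2^t\,\E_q\|P_q\|_2^2-1\big)^{1/2}\leq\Big(\frac{2^t}r+(1+\mathrm e^{-t})^t-1\Big)^{1/2}. \]
If $r\geq4^t$, the right-hand side is bounded by a quantity that tends to $0$ as $t\to\infty$. So $r<4^t$ when $t$ is large enough in terms of $\sigma$.

By maximality, the Hamming balls of radius $m/16$ centered on $S'$ cover $S$. Each has at most $2^{0.34m}$ elements, because the binary entropy of $1/16$ is less than $0.34$. Thus $|S|\leq2^{2t+0.34m}\leq2^{m/2}$.
\end{proof}

\section{Proof of the spot-check lemma}\label{sec:proof}

\subsection{Overview of the construction}
We superimpose three layers: the configuration $x$ to be tested, the lift of a key $u$, and a layer of \emph{probes}. A probe is an assertion about the letters of the first two layers at a single site.

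The probes are placed by a dyadic scheme. At certain levels, a cell reads a few bits of the key and hashes them to a position. It then certifies that one forbidden pattern does not occur in $x$ at this position. A single probe suffices for this, placed at a site where $x$ and the pattern disagree. The cells of one column see the same part of the key, and they run through all possible queries. A cell of level $n$ only handles $n^{O(1)}$ bits, so Theorem~\ref{thm:scheme} applies. The scheme never has to summarize $x$ or $u$.

\subsection{Parameters}
We may assume that $Y$ is not the full shift. Let $\F$ be a nonempty computably enumerable family of cubic forbidden patterns defining $Y$. Fix a power of two
\begin{equation}\label{eq:K}
K>8\,(2^{d-1}C+1),
\end{equation}
and let $U=U_K$ be given by Corollary~\ref{cor:key}. For $n\geq0$, put
\[ t_n=dn,\qquad m_n=K2^{(d-1)n},\qquad J_n=16t_n^2,\qquad \rho_n=J_n(1+\log m_n). \]
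We make three identifications.
\begin{itemize}
\item The positions of $\ibox{2^n}^d$ are the strings of $\{0,1\}^{t_n}$.
\item The \emph{key block} of a cell of level $n$ is the restriction of $u$ to the projection of the cell on $\Z^{d-1}$. It is a string of $m_n$ bits, indexed by $\ibox{2^n}^{d-1}\times\ibox K$.
\item The queries for $(m_n,t_n)$ are the strings of $\rho_n$ bits, that is, the integers modulo $2^{\rho_n}$.
\end{itemize}

The \emph{checking levels} are the integers $n=2^k$ with $k\geq k_0$. We choose $k_0\geq1$ so that $J_n\leq2^{n/2}$ at all these levels. Each checking level $n=2^k$ receives a pattern $f_n\in\F$ as follows. Run the enumeration of $\F$ for $n$ steps, and take the pattern whose rank, counted from $0$, is the $2$-adic valuation of $k$. If it has not been printed yet, take a fixed pattern of $\F$ instead. Then $f_n$ is computable in time $n^{O(1)}$, and each pattern of $\F$ equals $f_n$ for infinitely many $n$.

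\subsection{Probes and checks}
A \emph{probe} of level $n$ is a pair $(v,Q)$ with $v\in\ibox{2^n}^d$ and $Q\subseteq\A\times\{0,1\}^K$. It asserts that the letter of $(x,u^\uparrow)$ at the position $v$ of the cell belongs to $Q$.

Let $n$ be a checking level and $q$ a query, whose pairs we number from $0$ to $J_n-1$. A \emph{check} for $q$ is any set of probes obtained as follows.
\begin{enumerate}
\item For each $j\in\ibox{J_n}$, choose a bit $\gamma_j$. If the pair number $j$ of $q$ reads the bit of index $(v',i)$ in the key block, place a probe at $(v',j2^{n/2})$ asserting that the $i$-th bit of the key letter is $\gamma_j$.
\item Compute a position $p\in\ibox{2^n}^d$ by the formula \eqref{eq:hash}, using the $\gamma_j$ in place of the bits read.
\item If $p+\dom f_n\subseteq\ibox{2^n}^d$, choose $z\in\dom f_n$ and place a probe at $p+z$ asserting that the letter of $x$ differs from $(f_n)_z$.
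\end{enumerate}

Given a configuration $x$ and a cell $D=v+\ibox{2^n}^d$, let
\[ O_D=\{p\in\ibox{2^n}^d:\ f_n\text{ occurs in $x$ at }v+p,\text{ inside }D\}. \]
The probes of step 1 hold exactly when the $\gamma_j$ are the true bits of the key block. This gives the following.

\begin{claim}\label{cl:check}
Let $b$ be the key block of $D$. Some check for $q$ has all its probes satisfied in $D$ if and only if $H_q(b)\notin O_D$.
\end{claim}

The heights in step 1 keep the probes apart. Put $\kappa_\ell=64d^2\ell^2+2$.

\begin{claim}\label{cl:sparse}
A cube of side $2^\ell$ contains at most $\kappa_\ell$ probes of any one check.
\end{claim}

\begin{proof}
Let $n$ be the level of the check. If $\ell\leq n/2$, the cube contains at most one probe from step 1 and one from step 3. Otherwise the whole check has at most $16d^2n^2+1\leq\kappa_\ell$ probes.
\end{proof}

\subsection{The dyadic scheme}
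A letter of $\A_n$ has two fields:
\begin{itemize}
\item a \textbf{counter}, which is an integer modulo $2^{\rho_n}$;
\item a \textbf{probe set}, which contains at most $\kappa_n$ probes of level $n$.
\end{itemize}
Given a letter of $\A_{n+1}$ with counter $c$, the child $i\in\ibox2^d$ is labeled as follows.
\begin{enumerate}
\item Its counter is $q=2c+i_d\bmod2^{\rho_n}$.
\item It inherits the probes of its parent that lie in it, written in its own coordinates. If there are more than $\kappa_n$ of them, the computation rejects.
\item If $n$ is a checking level and the child inherits no probe, we call it \emph{active}. Its probe set is then a non-deterministically chosen check for the query $q$. In all other cases, its probe set is the inherited one.
\end{enumerate}
We pad the letters of $\A_n$ to a common length that is at least $n$ and polynomial in $n$. The rule runs in time $n^{O(1)}$ on a Turing machine, hence also on a $\log$-RAM. By Theorem~\ref{thm:scheme} with $\alpha=1/2$, the limit space $\Lambda$ is sofic.

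A letter of $\A_0$ is a set of at most two assertions about its own site. Consider the triples $(x,u^\uparrow,\lambda)$, with $x\in\A^{\Z^d}$, $u\in U$ and $\lambda\in\Lambda$, in which all these assertions hold. By Theorem~\ref{thm:lift}, they form a sofic shift. We define $Z$ as its projection on the first layer, which is sofic as well.

\begin{claim}\label{cl:layout}
Fix a labeling, a checking level $n$, and a cell $E$ of level $N\geq 2n+\rho_n$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Number the cells of level $n$ in each column of $E$ by $0,1,\dots,2^{N-n}-1$, from the bottom. Then the cell number $j$ has counter $j\bmod2^{\rho_n}$.
\item Among the cells of level $n$ in $E$, the fraction of inactive ones is at most $\kappa_{2n}2^{-dn}$.
\end{enumerate}
\end{claim}

\begin{proof}
(i) The sequence $(\rho_\ell)$ is increasing, so the rule for counters holds modulo $2^{\rho_n}$ at all levels from $N$ down to $n$. If $E$ has counter $c$, the cell number $j$ therefore has counter $2^{N-n}c+j\equiv j\pmod{2^{\rho_n}}$.

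(ii) A cell of level $2n$ has at most $\kappa_{2n}$ probes, and no probe is created at a level strictly between $n$ and $2n$. So at most $\kappa_{2n}$ of its $2^{dn}$ descendants of level $n$ inherit a probe.
\end{proof}

\subsection{End of the proof}

\begin{proof}[Proof that $Y\subseteq Z$]
Let $x\in Y$. Choose any $u\in U$ and any hierarchy. For a given $N$, give each cell of level $N$ the counter $0$ and the empty probe set, and label the lower levels from the top down. All the sets $O_D$ are empty. So by Claim~\ref{cl:check}, each active cell can choose a check whose probes are satisfied.

A cell creates a check only when it inherits nothing. By induction, the probes of any cell thus come from a single check. By Claim~\ref{cl:sparse}, no computation rejects. We have labeled the levels $0$ to $N$ so that all the assertions hold. Since the alphabets are finite, letting $N\to\infty$ gives a labeling of the whole hierarchy with the same property, by compactness. Hence $x\in Z$.
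\end{proof}

\begin{proof}[Proof of the statement on measures]
Let $\mu\in\M(Z)$ be ergodic and obey the area law with constant $C$. Suppose that $\mu\notin\M(Y)$. Then there are a pattern $f\in\F$ and a rational $\varepsilon>0$ with $\mu[f]>4\varepsilon$. We will compress a key of $U$.

\smallskip
\emph{Choice of a configuration.} For $\ell\geq1$, let $g(v)$ be the fraction of the positions of $v+\ibox\ell^d$ at which $f$ occurs. Call $v$ \emph{thin} if $g(v)<4\varepsilon$. By the ergodic theorem, we can fix $\ell$ so that the origin is thin with probability less than $2^{-d-4}$. By the ergodic theorem again and the area law, we can fix $x\in Z$ such that, for all large $N$:
\begin{itemize}
\item fewer than $2^{dN}/16$ positions of $\ibox{2^{N+1}}^d$ are thin;
\item the restriction of $x$ to $\ibox{2^{N+1}}^d$ has complexity at most $2^{d-1}C\cdot2^{(d-1)N}$.
\end{itemize}
Fix a key $u\in U$ and a labeled hierarchy witnessing that $x\in Z$. Each probe is inherited down to level $0$, so it is satisfied. By Claim~\ref{cl:check}, every active cell $D$, with counter $q$ and key block $b$, satisfies
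\begin{equation}\label{eq:miss}
H_q(b)\notin O_D .
\end{equation}

\smallskip
\emph{Choice of a level.} Let $n$ be a checking level with $f_n=f$. For a cell $D$ of level $n$, the sum $\sum_{v\in D}g(v)$ is at most the number of positions of $D+\ibox\ell^d$ at which $f$ occurs. This number is $|O_D|+O(2^{(d-1)n})$, with a constant that depends only on $d$, $\ell$ and $f$. There are infinitely many such levels, so we can fix one for which:
\begin{enumerate}[label=(\alph*)]
\item $\sum_{v\in D}g(v)\leq|O_D|+\varepsilon2^{dn}$ for every cell $D$ of level $n$;
\item $\kappa_{2n}2^{-dn}\leq\varepsilon/16$;
\item Lemma~\ref{lem:hash} applies to $t=t_n$, $m=m_n$ and $\sigma=\varepsilon/2$.
\end{enumerate}
From now on, only $N$ varies. The cube $\ibox{2^{N+1}}^d$ contains a cell $E$ of level $N$. The cells of level $n$ in $E$ form $2^{(d-1)(N-n)}$ columns, and all the cells of a column have the same key block.

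\smallskip
\emph{Half of the columns are good.} Call a cell $D$ of level $n$ \emph{poor} if $|O_D|<\varepsilon2^{dn}$. By (a), the mean of $g$ on a poor cell is less than $2\varepsilon$, so more than half of its positions are thin. For large $N$, poor cells therefore make up less than $1/8$ of the cells of level $n$ in $E$.

Call a column \emph{good} if at most half of its cells are poor and at most a fraction $\varepsilon/4$ of its cells are inactive. The first condition fails for at most a quarter of the columns. By (b) and Claim~\ref{cl:layout}(ii), the second also fails for at most a quarter of them. So at least half of the columns are good.

\smallskip
\emph{Good columns reveal their key block.} For a column with cells $D_0,D_1,\dots$, numbered from the bottom, put $q_j=j\bmod2^{\rho_n}$ and
\[ S=\Big\{b\in\{0,1\}^{m_n}:\ \big|\{j:H_{q_j}(b)\in O_{D_j}\}\big|\leq\tfrac\varepsilon4\,2^{N-n}\Big\}. \]
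This set can be computed from $x|_E$ and the position of the column. In particular, computing it does not require knowing which cells are active.

Suppose that the column is good. By Claim~\ref{cl:layout}(i), $q_j$ is the counter of $D_j$. So \eqref{eq:miss} shows that the key block of the column belongs to $S$. Moreover, all queries appear equally often among the $q_j$, and the sets $O_{D_j}$ have mean density at least $\varepsilon/2$. Lemma~\ref{lem:hash} gives $|S|\leq2^{m_n/2}$.

\smallskip
\emph{Compression.} Let $E'\subseteq\Z^{d-1}$ be the projection of $E$, and let $V=2^{(d-1)N}$ be its volume. The pattern $u|_{E'}$ has $KV$ bits. It can be computed from the restriction of $x$ to $\ibox{2^{N+1}}^d$ and from the following data:
\begin{itemize}
\item the position of $E$, on $O(N)$ bits;
\item one bit per column telling whether it is good, at most $V$ bits in total;
\item for each good column, the rank of its key block in its set $S$, on $m_n/2$ bits;
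\item for each other column, its key block, on $m_n$ bits.
\end{itemize}
The last two items take at most $\frac34KV$ bits. Since $u\in U$, we obtain for all large $N$
\[ \tfrac78KV\leq\KS(u|_{E'})\leq\big(2^{d-1}C+1+\tfrac34K\big)V+O(N). \]
Dividing by $V$ and letting $N\to\infty$ contradicts \eqref{eq:K}. This completes the proof of Lemma~\ref{lem:spot}.
\end{proof}

\section{Sofic shifts of positive entropy}\label{sec:pos}

We now prove that (iii) implies (i) in Theorem~\ref{thm:main}. The obstruction comes from choosing one filling for each border, an idea used in \cite{Des06,DLS08}. Here we also keep track of the frequency of a pattern.

\begin{lemma}\label{lem:refill}
Let $Z$ be a sofic shift, $\nu\in\M(Z)$, $w$ a pattern and $\gamma>0$. There is $\nu'\in\M(Z)$ with $\nu'[w]\geq\frac23\nu[w]$ such that, for all large $N$, every pattern of side $N$ with positive $\nu'$-measure has complexity less than $\gamma N^d$. In particular, $\nu'$ has entropy at most $\gamma$.
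\end{lemma}

\begin{proof}
Present $Z$ by Wang tiles with colors on $c$ bits. Let $\ell$ be the side of $w$, and let $L$ be large. For each border of side $L$ that has a filling, select a filling whose decoration has as many occurrences of $w$ as possible. Draw a tiling from a lift of $\nu$, and an independent uniform translate of the partition of $\Z^d$ into cubes of side $L$. Replace the content of each of these cubes by the filling selected for its border. The law $\nu'$ of the resulting decoration is invariant and carried by $Z$.

The number of occurrences inside each cube has not decreased, so $\nu'[w]\geq(1-\ell/L)^d\,\nu[w]$. A pattern of side $N$ is described by $N$, the translate of the partition, and at most $(N/L+2)^d$ borders. Its complexity is thus at most $(2dc/L+o(1))N^d$. Both requirements hold when $L$ is large enough.
\end{proof}

Let $X$ be a sofic shift with $h(X)>0$, presented by Wang tiles. Take an ergodic $\mu\in\M(X)$ of entropy $h>0$. At least $2^{h\ell^d}$ patterns of side $\ell$ have positive measure. There are only $2^{O(\ell^{d-1})}$ rigid borders of side $\ell$, and each yields a single decoration. So for some $\ell$, there is a pattern $w$ of side $\ell$ with $\mu[w]>0$ that comes from no rigid border. Wherever $w$ occurs in the decoration of a tiling, the cube can therefore be refilled with a different decoration.

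Fix a rational $\delta>0$ with $\mu[w]\geq4\delta$, and an integer $R\geq\ell$ with $(6\ell/R)^d\leq\delta/2$. Put $\gamma=\delta/(12(2R)^d)$. For a large integer $N_0$, let $Y\subseteq X$ be defined by further forbidding every pattern $p$ of side $N\geq N_0$ such that
\[ p\text{ contains at least }\delta N^d\text{ occurrences of }w\qquad\text{and}\qquad\KS(p)<\gamma N^d. \]
The shift $Y$ is effective.

\begin{claim}\label{cl:dense}
If $N_0$ is large enough, there is $\nu\in\M(Y)$ with $\nu[w]\geq3\delta$.
\end{claim}

\begin{proof}
Take a tiling whose decoration $x$ contains $w$ with frequency $\mu[w]$ along the cubes $\ibox N^d$. Let $P$ be a maximal set of positions at which $w$ occurs, subject to pairwise distances at least $R$. The \emph{blocks} $v+\ibox\ell^d$, for $v\in P$, are disjoint. Choose for each block a second filling, with the same border and a different decoration. For $\xi\in\{0,1\}^P$, let $x^\xi\in X$ be the decoration obtained by using the second filling exactly when $\xi_v=1$.

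Let $D$ be a cube of side $N\geq R$. It meets at most $(3N/R)^d$ blocks, and changing one block affects at most $(2\ell)^d$ occurrences of $w$. So the numbers of occurrences inside $D$ in $x$ and in $x^\xi$ differ by at most $\delta N^d/2$.

Let $\xi$ be uniformly random, and let $E_D$ be the event that $x^\xi|_D$ is one of the newly forbidden patterns. It depends only on the $\xi_v$ within distance $\ell\leq N$ of $D$. If $E_D$ is nonempty, then $x$ has at least $\delta N^d/2$ occurrences of $w$ inside $D$. For large $N$, at least half that number lie at distance more than $2R$ from the complement of $D$. By maximality, each of these is at distance less than $R$ from a point of $P$, whose block is then contained in $D$. Hence $D$ contains at least $\delta N^d/(4(2R)^d)=3\gamma N^d$ blocks.

The pattern $x^\xi|_D$ determines $\xi$ on these blocks, so it takes each of its values with probability at most $2^{-3\gamma N^d}$. It follows that, for large $N$,
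\[ \Pr(E_D)\leq2^{\gamma N^d+1}\cdot2^{-3\gamma N^d}\leq2^{-\gamma N^d}. \]
By Lemma~\ref{lem:lll}, if $N_0$ is large enough, some $x^\xi$ belongs to $Y$. The lower frequency of $w$ in $x^\xi$ along the cubes $\ibox N^d$ is at least $4\delta-\delta/2$. We take for $\nu$ a limit point of its empirical measures on these cubes.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:main}]
Suppose that $\M(Y)=\M(Z)$ for a sofic shift $Z$. Apply Lemma~\ref{lem:refill} to the measure $\nu$ of Claim~\ref{cl:dense}. We obtain $\nu'\in\M(Z)$ with $\nu'[w]\geq2\delta$. For large $N$, the expected number of occurrences of $w$ inside $\ibox N^d$ is at least $2\delta(N-\ell+1)^d\geq\delta N^d$. So some pattern of side $N$ with positive $\nu'$-measure has at least $\delta N^d$ occurrences of $w$. It also has complexity less than $\gamma N^d$, so it is forbidden in $Y$. This contradicts $\nu'\in\M(Y)$. Thus $X$ has an effective subshift that is not sofic in measure.
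\end{proof}

\section{Perspectives}\label{sec:persp}

By Theorem~\ref{thm:char}, what remains of the problem of soficity in measure at zero entropy is to describe the subshifts of zero-entropy sofic shifts. This is a question about compression. Descriptions of length $O(n^{d-1})$ that a cellular automaton decodes in real time are sufficient (Corollary~\ref{cor:decomp}). Descriptions of the same length, decoded by searching for a filling, are necessary on the measure center (Lemma~\ref{lem:area}). The gap no longer concerns the amount of information, but only the power of the decoder. Is the measure center of every zero-entropy sofic shift contained in a factor of the space-time shift of a cellular automaton?

We have not controlled the entropy of the covers. In particular, our method does not decide whether every zero-entropy sofic shift has a zero-entropy cover of finite type, which is the zero-entropy case of Weiss's question (see \cite{Des06,CGPV26}). One would like to impose a canonical filling of each border by spot checks. But these checks would run inside a cover of positive entropy, whose configurations can carry enough information to learn the key.

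\begin{thebibliography}{CGHU12}
\footnotesize

\bibitem[AlS16]{AlS16} N.~Alon and J.~H.~Spencer. \emph{The Probabilistic Method}. 4th ed. Wiley, 2016.

\bibitem[AS13]{AS13} N.~Aubrun and M.~Sablik. Simulation of effective subshifts by two-dimensional subshifts of finite type. \emph{Acta Appl. Math.} 126 (2013).

\bibitem[BL97]{BL97} M.~Boyle and D.~Lind. Expansive subdynamics. \emph{Trans. Amer. Math. Soc.} 349 (1997).

\bibitem[CGHU12]{CGHU12} J.-R.~Chazottes, J.-M.~Gambaudo, M.~Hochman and E.~Ugalde. On the finite-dimensional marginals of shift-invariant measures. \emph{Ergodic Theory Dynam. Systems} 32 (2012).

\bibitem[CGPV26]{CGPV26} A.~Callard, P.~Guillon, L.~Paviet Salomon and P.~Vanier. Pimp my fixpoint: sofic realization of multidimensional substitution-based shift spaces. arXiv:2609.28207, 2026.

\bibitem[Des06]{Des06} A.~Desai. Subsystem entropy for $\Z^d$ sofic shifts. \emph{Indag. Math.} 17 (2006).

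\bibitem[Des21]{Des21} J.~Destombes. \emph{Algorithmic complexity and soficness of shifts in dimension two}. PhD thesis, Universit\'e de Montpellier, 2021.

\bibitem[DLS08]{DLS08} B.~Durand, L.~A.~Levin and A.~Shen. Complex tilings. \emph{J. Symbolic Logic} 73 (2008).

\bibitem[DR21]{DR21} B.~Durand and A.~Romashchenko. The expressiveness of quasiperiodic and minimal shifts of finite type. \emph{Ergodic Theory Dynam. Systems} 41 (2021).

\bibitem[DR22]{DR22} J.~Destombes and A.~Romashchenko. Resource-bounded Kolmogorov complexity provides an obstacle to soficness of multidimensional shifts. \emph{J. Comput. System Sci.} 128 (2022). arXiv:1805.03929.

\bibitem[DRS12]{DRS12} B.~Durand, A.~Romashchenko and A.~Shen. Fixed-point tile sets and their applications. \emph{J. Comput. System Sci.} 78 (2012).

\bibitem[Hoc09]{Hoc09} M.~Hochman. On the dynamics and recursive properties of multidimensional symbolic systems. \emph{Invent. Math.} 176 (2009).

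\bibitem[ILL89]{ILL89} R.~Impagliazzo, L.~A.~Levin and M.~Luby. Pseudo-random generation from one-way functions. In \emph{Proc. 21st ACM STOC}, 1989.

\bibitem[KM13]{KM13} S.~Kass and K.~Madden. A sufficient condition for non-soficness of higher-dimensional subshifts. \emph{Proc. Amer. Math. Soc.} 141 (2013).

\bibitem[Mau92]{Mau92} U.~M.~Maurer. Conditionally-perfect secrecy and a provably-secure randomized cipher. \emph{J. Cryptology} 5 (1992).

\bibitem[Moz89]{Moz89} S.~Mozes. Tilings, substitution systems and dynamical systems generated by them. \emph{J. Analyse Math.} 53 (1989).

\bibitem[Pav13]{Pav13} R.~Pavlov. A class of nonsofic multidimensional shift spaces. \emph{Proc. Amer. Math. Soc.} 141 (2013).

\bibitem[QT00]{QT00} A.~Quas and P.~Trow. Subshifts of multi-dimensional shifts of finite type. \emph{Ergodic Theory Dynam. Systems} 20 (2000).

\bibitem[RU06]{RU06} A.~Rumyantsev and M.~Ushakov. Forbidden substrings, Kolmogorov complexity and almost periodic sequences. In \emph{STACS 2006}, LNCS 3884. arXiv:1009.4455.

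\bibitem[Vad04]{Vad04} S.~P.~Vadhan. Constructing locally computable extractors and cryptosystems in the bounded-storage model. \emph{J. Cryptology} 17 (2004).

\bibitem[Wes17]{Wes17} L.~B.~Westrick. Seas of squares with sizes from a $\Pi^0_1$ set. \emph{Israel J. Math.} 222 (2017).

\end{thebibliography}

\end{document}
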